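\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\title[Fractional parts without growth conditions]{Sharp metrical results on
fractional parts without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bugeaud, Liao and Rams bounded the localized Hausdorff dimension of the set of
$x$ such that $\|f_n(x)-y_n\|<f_n(x)^{-\tau}$ for infinitely many $n$, assuming
that the derivatives $f_n'$ grow rapidly and without large jumps. We remove both
hypotheses. For rapid growth, their upper bound is always the exact value. For
separated derivatives with convergence exponent $\sigma$, we find all possible
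values of the dimension, for every $\tau>0$. When $\tau\ge1$ and
$\log f_n\sim\log f_n'$, they fill the interval from $(1+\sigma/2)/(1+\tau)$ to
$(1+\sigma)/(1+\tau)$. We also obtain exact formulas, in explicit ranges, for
$x^{q_n}$ and $a_nx$ with slowly growing real $q_n$ and $a_n$.
\end{abstract}
\maketitle

\section{Introduction}
We write $\{x\}$ for the fractional part of a real number $x$ and $\|x\|$ for
its distance to $\Z$. Koksma \cite{Kok} showed in 1935 that the powers of almost
every $x>1$ are uniformly distributed modulo one. The numbers whose powers come
exponentially close to integers were studied by Bugeaud and Dubickas \cite{BD}.
Bugeaud, Liao and Rams \cite{BLR} allowed an arbitrary sequence of targets
$y=(y_n)_{n\ge1}$. They proved that the set of $x$ with $\|x^n-y_n\|<b^{-n}$ for
infinitely many $n$ has localized Hausdorff dimension $\log v/\log(bv)$ at each
$v>1$. This is a special case of their main theorem, which concerns rapidly
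growing sequences of functions.

Our aim is to find the optimal form of that theorem when no growth rate is
imposed. The rate then enters the answer, as one already sees for powers.

\begin{thm}\label{powers}
Let $(q_n)_{n\ge1}$ be an increasing unbounded sequence of real numbers, and put
$h=\limsup_{n\to\infty}(\log n)/q_n$. Let $b,v>1$. Suppose either that $h=0$, or
that $\log v\ge3h$ and $q_{n+1}-q_n\ge v^{-q_n}$ for all large $n$. Then, for
every real sequence $y$, the set
\[
E(q,b,y):=\{x>1:\|x^{q_n}-y_n\|<b^{-q_n}\text{ for infinitely many }n\}
\]
satisfies
\[
\lim_{\epsilon\to0}\dim_H([v-\epsilon,v+\epsilon]\cap E(q,b,y))
=\min\Big\{1,\frac{h+\log v}{\log(bv)}\Big\}.
\]
\end{thm}

For instance, take $q_n=\log n$ and $\theta\ge1$. The set of $t$ such that
$\|n^t-y_n\|<n^{-\theta}$ infinitely often has localized dimension
$(t+1)/(t+\theta)$ at every $t\ge3$.

We turn to the general setting. Throughout, $f=(f_n)_{n\ge1}$ is a family of
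$C^1$ functions on an open interval $I$ with $f_n>1$ and $f_n'>1$, the real
sequence $y$ is arbitrary, and $\tau>0$. For $v\in I$, put
\begin{gather*}
E(f,y,\tau):=\{x\in I:\|f_n(x)-y_n\|<f_n(x)^{-\tau}
\text{ for infinitely many }n\},\\
d(v):=\lim_{\epsilon\to0}\dim_H([v-\epsilon,v+\epsilon]\cap E(f,y,\tau)).
\end{gather*}
Let $\ell(v)$ and $u(v)$ be the lower and upper limits of
$\log f_n(v)/\log f_n'(v)$. Theorem 3 of \cite{BLR} states that, for $\tau>1$,
\[
\frac1{1+\tau u(v)}\le d(v)\le\frac1{1+\tau\ell(v)},
\]
under the regularity condition
\begin{equation}\label{reg}
\lim_{r\to0}\limsup_{n\to\infty}\sup_{|x-x'|<r}
\frac{\log f_n'(x)}{\log f_n'(x')}=1
\end{equation}
and two growth conditions, required at every $x\in I$:
\begin{gather}
\sup_{n\ge1}\frac{\log f_{n+1}'(x)}{\log f_n'(x)}<\infty,\label{jump}\\
\sum_{n\ge1}f_n'(x)^{-t}<\infty\quad\text{for all }t>0.\label{fast}
\end{gather}
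For linear $f_n$, it is shown there that \eqref{jump} can be dropped and that
the upper bound is attained.

We keep only \eqref{reg}. Without \eqref{fast}, the functions can be so numerous
that they enlarge the dimension, but only if they differ from each other, since
repeating a pair $(f_n,y_n)$ does not change $E(f,y,\tau)$. We call $f$
\emph{separated} if there is $c>0$ such that, for all $m\ne n$ and $z<w$ in $I$,
\begin{equation}\label{sep}
f_n(w)-f_n(z)\ge1\quad\Longrightarrow\quad
\Big|\int_z^w(f_m'-f_n')\Big|\ge c(w-z).
\end{equation}
This follows from the spacing condition in Koksma's general metric theorem,
\begin{equation}\label{koksma}
|f_m'(x)-f_n'(x)|\ge c\qquad(m\ne n,\ x\in I).
\end{equation}
Unlike Koksma, we do not ask $f_m'-f_n'$ to be monotone. Set
\[
Q_n:=f_n'(v),\qquad\rho_n:=f_n'(v)^{-1}f_n(v)^{-\tau},
\]
and, with the convention $\sup\emptyset=0$,
\begin{align*}
s_1(v)&:=\sup\Big\{s\in(0,1]:\sum_nQ_n\rho_n^s=\infty\Big\},\\
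s_2(v)&:=\sup\Big\{s\in(0,1]:
\sum_n\min\big\{(Q_n\rho_n^s)^2,\,Q_n^{1/s-2}\big\}=\infty\Big\}.
\end{align*}
Here is our main theorem.

\begin{thm}\label{main}
Assume \eqref{reg}, and let $v\in I$ satisfy $f_n'(v)\to\infty$. For every $y$
and every $\tau>0$, we have
\[
\frac1{1+\tau\ell(v)}\le d(v)\le s_1(v).
\]
If $f$ is separated, then we also have $d(v)\ge s_2(v)$.
\end{thm}

The first assertion, which is the easier one, closes the gap between the two
bounds of \cite{BLR} and shows that \eqref{jump} is never needed.

\begin{cor}\label{exact}
If \eqref{reg} holds, and \eqref{fast} holds at the single point $v$, then
$d(v)=1/(1+\tau\ell(v))$ for every $y$ and every $\tau>0$.
\end{cor}

To describe slower growth, we use the convergence exponent
\[
\sigma(v):=\inf\Big\{t>0:\sum_nf_n'(v)^{-t}<\infty\Big\}.
\]
Condition \eqref{fast} at $v$ means that $\sigma(v)=0$. A separated family as in
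Theorem \ref{main} has $\sigma(v)\le1$; see Section \ref{sec-asy}. For
$0\le\sigma\le1$, define
\[
D_+(\sigma,\tau):=\min\Big\{1,\frac{1+\sigma}{1+\tau}\Big\},
\]
\[
D_-(\sigma,\tau):=
\begin{cases}
1/(1+\tau)&\text{if }\tau\le1-\sigma,\\
1/(2-\sigma)&\text{if }1-\sigma\le\tau\le1-\sigma^2/2,\\
(1+\sigma/2)/(1+\tau)&\text{if }\tau\ge1-\sigma^2/2.
\end{cases}
\]
Let $f_n(x)=a_nx$, where $(a_n)$ is an increasing sequence of integers with
convergence exponent $\sigma$, and let $y=0$. The theorem of Borosh and Fraenkel
\cite{BF}, in the local form recalled in \cite{BLR}, gives
$d(v)=D_+(\sigma,\tau)$ for all $v$. Yu \cite{Yu} extended the dimension theory
of integer sequences to targets depending on $n$. Recently, Holland and Wilson
\cite{HW} obtained Hausdorff measure laws for $a_n=\alpha^n$, a case in which
$\sigma=0$.

In view of these results and of Corollary \ref{exact}, one might expect the value
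$D_+$ for all separated families. This fails for every $\sigma>0$, and the bounds
of Theorem \ref{main} are best possible.

\begin{thm}\label{range}
Let $0\le\sigma\le1$ and $\tau>0$. Consider all sequences $y$ and all separated
families $f$ satisfying \eqref{reg}, $\ell(v)=u(v)=1$ and $\sigma(v)=\sigma$. The
set of values taken by $d(v)$ is exactly the interval
\[
[D_-(\sigma,\tau),\,D_+(\sigma,\tau)].
\]
Each value is attained with $y=0$ and $C^\infty$ functions. If $\sigma\le1/2$ or
$\tau\le1-\sigma^2/2$, these functions can be chosen to satisfy \eqref{koksma}.
\end{thm}

Thus an exact formula for $\sigma>0$ requires special properties of the family.
Theorem \ref{powers} is one such formula. Our last result is another, and extends
the theorem of Borosh and Fraenkel to real sequences and arbitrary targets.

\begin{thm}\label{linear}
Let $f_n(x)=a_nx$ on $I=(1,\infty)$, where the real numbers $a_n>1$ satisfy
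$a_{n+1}-a_n\ge c>0$ and have convergence exponent $\sigma$. For all $y$,
$\tau>0$ and $v\in I$, we have
\[
\min\Big\{D_+(\sigma,\tau),\frac{5+\sigma+\tau}{4(1+\tau)}\Big\}
\le d(v)\le D_+(\sigma,\tau).
\]
Hence $d(v)=D_+(\sigma,\tau)$ except possibly when
$(1+\sigma)/3<\tau<3\sigma-1$. In particular, equality holds if $\sigma\le1/2$
or $\tau\ge2$. Under the Lindel\"of hypothesis it holds in all cases.
\end{thm}

We do not settle the excepted range of Theorem \ref{linear} unconditionally, nor
the range $\log v<3h$ for powers. Nor do we decide whether \eqref{koksma} forces
a larger lower bound than \eqref{sep} when $\sigma>1/2$ and $\tau>1-\sigma^2/2$.

\section{Basic tools}\label{sec-tools}

We reduce all lower bounds to a counting problem. Let $\mathcal H^s_\infty(A)$ be
the infimum of $\sum_i|U_i|^s$ over the countable covers of $A$ by intervals. The
following criterion is due to Falconer. It is \cite[Theorems A and B]{Fa}, applied
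to the open sets $O_k\cup(\mathbb R\setminus J)$.

\begin{lem}\label{falconer}
Let $J$ be a compact interval, $0<s\le1$ and $c_0>0$. Let $O_1,O_2,\dots$ be open
sets with $\mathcal H^s_\infty(O_k\cap K)\ge c_0|K|^s$ for all $k$ and all
intervals $K\subset J$. Then $\dim_H(J\cap\bigcap_kO_k)\ge s$.
\end{lem}

In this section and the next, we assume \eqref{reg} and $Q_n\to\infty$.

\begin{lem}\label{local}
Let $\eta>0$, and let $J=[v-\epsilon,v+\epsilon]$ with $\epsilon$ sufficiently
small. For all large $n$ and all $x\in J$, both $f_n'(x)/Q_n$ and
$(f_n(x)/f_n(v))^\tau$ lie between $Q_n^{-\eta/3}$ and $Q_n^{\eta/3}$.
\end{lem}
\begin{proof}
Put $\gamma=\eta/(3+9\tau)$. By \eqref{reg}, for small $\epsilon$ and large $n$ we
have $Q_n^{1-\gamma}\le f_n'\le Q_n^{1+\gamma}$ on
$[v-2\epsilon,v+2\epsilon]$. Let $x,x'\in J$. Since $f_n(x-\epsilon)>0$, we have
$f_n(x)\ge\epsilon Q_n^{1-\gamma}$. Hence, for large $n$,
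\[
f_n(x')\le f_n(x)+2\epsilon Q_n^{1+\gamma}\le3Q_n^{2\gamma}f_n(x)
\le Q_n^{3\gamma}f_n(x).\qedhere
\]
\end{proof}

Fix $0<s<1$ and $0<\eta<(1-s)/4$, and let $J$ be as in Lemma \ref{local}, with
$|J|\le1$. A \emph{block} with parameters $(N,Q,\rho)$ is a set of $N\ge1$ indices
$n$ satisfying $Q\le Q_n<2Q$ and $\rho_n\ge\rho>0$. We always take $Q$ large, and
we write
\[
\Lambda:=Q^\eta,\qquad\delta:=\rho/\Lambda,\qquad r_0:=(\Lambda^2/Q)^{1/s}.
\]
Then $\rho<1/Q$ and $r_0\le1/(4Q\Lambda)$. For $n$ in the block, let
\[
X_n:=\{x\in J:f_n(x)-y_n\in\Z\}.
\]
Lemma \ref{local} gives, for $x\in J$,
\begin{gather}
Q/\Lambda\le f_n'(x)\le Q\Lambda,\label{der}\\
\operatorname{dist}(x,X_n)<\delta\ \Longrightarrow\
\|f_n(x)-y_n\|<f_n(x)^{-\tau}.\label{ball}
\end{gather}
A \emph{marked point} is a pair $(n,x)$ with $n$ in the block and $x\in X_n$; we
regard it as located at $x$. An \emph{$r$-cell} is an interval $[kr,(k+1)r)$ with
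$k\in\Z$. Let $H(r)$ be the least number of $r$-cells that together contain at
least $NQ\Lambda^{-2}$ marked points. Implied constants never depend on the block
or on $r$.

\begin{lem}\label{criterion}
Suppose that there are blocks with $Q$ arbitrarily large and
$\log(1/\rho)=O(\log Q)$, such that $H(r)r^s\ge1$ whenever $\delta\le r\le r_0$.
Then $\dim_H(J\cap E(f,y,\tau))\ge s$.
\end{lem}
\begin{proof}
Let $O_k$ be the open set of $x\in I$ such that $\|f_n(x)-y_n\|<f_n(x)^{-\tau}$
for some $n\ge k$. We verify the hypothesis of Lemma \ref{falconer} with
$c_0=1/24$. Suppose that $O_k\cap K$ is covered by intervals $U_i$ with
$\sum|U_i|^s<|K|^s/24$. Take one of the given blocks, with $Q$ large in terms of
$k$ and $K$. Let $K'$ be the middle half of $K$ and $X=K'\cap\bigcup_nX_n$. By
\eqref{ball}, $(x-\delta,x+\delta)\subset O_k\cap K$ for all $x\in X$.

We first get rid of the short intervals. Triple about its centre each $U_i$ of
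length at least $\delta$. Among the points of $X$ outside these tripled
intervals, choose a maximal $3\delta$-separated set $Y$. The intervals
$(x-\delta,x+\delta)$, $x\in Y$, are covered by the $U_i$ of length less than
$\delta$, and each such $U_i$ meets at most one of them. As $s<1$, this gives
\[
\#Y\cdot(2\delta)^s\le\sum_{|U_i|<\delta}|U_i|^s.
\]
So the tripled intervals and the intervals $[x-3\delta,x+3\delta]$, $x\in Y$, form
a cover $(W_i)$ of $X$ with
\[
|W_i|\ge\delta,\qquad\sum|W_i|^s\le|K|^s/8,\qquad
\sum|W_i|\le\Big(\sum|W_i|^s\Big)^{1/s}\le|K|/8.
\]

At most $r_0^{-s}=Q\Lambda^{-2}$ of the $W_i$ are longer than $r_0$. Removing them
from $K'$ leaves at most $Q\Lambda^{-2}+1$ intervals, of total length at least
$3|K|/8$. By \eqref{der}, these contain at least
\[
\frac{3|K|Q}{8\Lambda}-\frac Q{\Lambda^2}-1\ge\frac{|K|Q}{4\Lambda}
\]
points of each $X_n$. Those points are covered by the $W_i$ with
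$\delta\le|W_i|\le r_0$. Sort these $W_i$ into $O(\log Q)$ classes
$r\le|W_i|<2r$, where $r=2^j\delta\in[\delta,r_0]$. Since $Q$ is large, one class
covers at least $NQ\Lambda^{-2}$ marked points. Each of its members meets at most
three $r$-cells. Thus $H(r)r^s\le3\sum|W_i|^s<1$, a contradiction.
\end{proof}

In our applications, $\eta$ is chosen first and the hypothesis of Lemma
\ref{criterion} is checked for every sufficiently small $J$. The conclusion is
then $d(v)\ge s$.

\section{Asymptotic approximation}\label{sec-asy}

We now prove Theorem \ref{main} and Corollary \ref{exact}. Suppose for the moment
that $f$ is separated, and let $\Delta_n$ be the increment of $f_n$ on $J$. For
large $n$ we have $1\le\Delta_n\le Q_n^{1+\eta/3}|J|$, and by \eqref{sep} these
increments are at least $c|J|$ apart. Therefore
\begin{equation}\label{count}
\#\{n:Q_n<2Q\}\ll Q\Lambda.
\end{equation}
As $\eta$ can be arbitrarily small, it follows that $\sigma(v)\le1$.

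The next lemma is the main step. The idea of counting pairs of consecutive points
comes from additive combinatorics; see Solymosi \cite{So} and Ruzsa, Shakan,
Solymosi and Szemer\'edi \cite{RSSS}. In our situation, many functions can share a
pair of cells. We bound how often this happens by ordering the functions and
using a telescoping sum.

\begin{lem}\label{cover}
If $f$ is separated, then for every block and every $0<r\le r_0$,
\[
H(r)\gg\Lambda^{-7}\min\Big\{Q\sqrt N,\ \frac N{Qr}\Big\}.
\]
\end{lem}
\begin{proof}
Relabel the indices of the block as $1,\dots,N$, so that
$\Delta_1<\dots<\Delta_N$. Let $[z,w]\subset J$ satisfy $f_n(w)-f_n(z)\ge1$.
When $[z,w]$ is enlarged continuously to $J$, the integral of $f_{n+1}'-f_n'$ over
it never vanishes, by \eqref{sep}. So this integral is positive, hence at least
$c(w-z)$. In particular $f_{n+1}(w)-f_{n+1}(z)\ge1$, and induction gives
\begin{equation}\label{order}
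\int_z^w(f_{n+j}'-f_n')\ge cj(w-z)\qquad(1\le j\le N-n).
\end{equation}

Let $C_1,\dots,C_H$ be $r$-cells, listed from left to right, which contain
$P\ge NQ\Lambda^{-2}$ marked points. We have $4N\le P\le2NQ\Lambda$, and a cell
contains at most one point of each $X_n$. A \emph{link} is a triple $(n,z,w)$,
where $z<w$ are consecutive elements of $X_n\cap\bigcup_iC_i$. Its \emph{type} is
$(i,i',k)$, where $z\in C_i$, $w\in C_{i'}$, and $k$ is the positive integer
$f_n(w)-f_n(z)$. We estimate in two ways the number $R$ of ordered pairs of links
with the same type.

There are at least $P-N\ge3P/4$ links. Over all links, the sum of $i'-i$ is at
most $NH$ and the sum of $k$ is at most $NQ\Lambda$. Thus at least $P/4$ links
satisfy both $i'-i\le4NH/P$ and $k\le4NQ\Lambda/P$. They have at most
$16\Lambda N^2QH^2/P^2$ different types. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Rlow}
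R\gg\frac{P^4}{\Lambda N^2QH^2}\ge\frac{N^2Q^3}{\Lambda^9H^2}.
\end{equation}

Two links with the same index and type coincide, so such pairs contribute at most
$P$ to $R$. Now fix $n$ and $m=n+j$ with $j\ge1$, and put
\[
\varphi=(f_m-y_m)-(f_n-y_n),\qquad\psi=Q\Lambda r\le\tfrac14,\qquad
B=2\psi Q\Lambda/c.
\]
A pair of links $(n,z,w)$, $(m,z',w')$ of the same type is determined by $z$.
Since the two links have the same $k$, we may define an integer $a$ by
\[
a=(f_m(z')-y_m)-(f_n(z)-y_n)=(f_m(w')-y_m)-(f_n(w)-y_n).
\]
By \eqref{der}, we have $|\varphi(z)-a|\le\psi$ and $|\varphi(w)-a|\le\psi$. By
\eqref{order}, $\varphi$ increases by at least $cj/(Q\Lambda)=2\psi j/B$ from one
point of $X_n$ to the next. Hence $j\le B$, and each value of $a$ arises from at
most $1+B/j\le2B/j$ points $z$.

Between the first and last points of $X_n$, the function $f_n$ increases by at
least $\Delta_n-2$, so $\varphi$ increases by at most $\Delta_m-\Delta_n+2$.
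Thus $a$ takes at most $\Delta_m-\Delta_n+4$ values. Telescoping and \eqref{count}
give
\[
\sum_{n=1}^{N-j}(\Delta_{n+j}-\Delta_n+4)\le j\Delta_N+4N\ll jQ\Lambda.
\]
Consequently,
\[
R\ll P+\sum_{1\le j\le B}\frac Bj\cdot jQ\Lambda
\ll Q\Lambda(N+B^2)\ll\Lambda^5Q(N+Q^4r^2).
\]
Together with \eqref{Rlow}, this yields
$H^2\gg\Lambda^{-14}N^2Q^2/(N+Q^4r^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf First lower bound}: Separation is not assumed here. Let
$0<s<1/(1+\tau\ell(v))$. There is $\kappa>0$ such that
$\rho_n\ge Q_n^{\kappa-1/s}$ for infinitely many $n$. Each such $n$ forms a block
with $N=1$, $Q=Q_n$ and $\rho=Q^{\kappa-1/s}$. For small $\eta$ we have
$\delta>r_0$, so the condition on $H(r)$ in Lemma \ref{criterion} is empty. Hence
$d(v)\ge s$.

\smallskip
{\bf Second lower bound}: Let $f$ be separated and $0<s<t<s_2(v)$. Then
\[
\sum_n\min\{Q_n^2\rho_n^{2t},Q_n^{1/t-2}\}=\infty.
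\]
The indices with $\rho_n<Q_n^{-2/t}$ contribute at most $\sum Q_n^{-2}$, which is
finite since $\sigma(v)\le1$. Divide the other indices into classes
$Q\le Q_n<2Q$, $\rho\le\rho_n<2\rho$, where $Q$ and $\rho$ are powers of $2$.
The classes are finite, and there are $O(\log2Q)$ of them for each $Q$. Put
$\kappa=(t-s)/2$. As $\sum_QQ^{-\kappa}\log2Q$ converges, infinitely many classes
are blocks with
\[
N\min\{Q^2\rho^{2t},Q^{1/t-2}\}\ge Q^{-\kappa}.
\]
Since $\rho<1/Q$ and $1/s-1/t\ge t-s$, these blocks satisfy
\[
NQ^2\rho^{2s}\ge Q^\kappa\qquad\text{and}\qquad NQ^{1/s-2}\ge Q^\kappa.
\]
For $\delta\le r\le r_0$, Lemma \ref{cover} now gives
\[
H(r)r^s\gg\Lambda^{-7}\min\{Q\sqrt N\,\delta^s,\,NQ^{-1}r_0^{s-1}\}
\ge\Lambda^{-7-2/s}Q^{\kappa/2}.
\]
If $\eta$ is small, this tends to infinity with $Q$. By Lemma \ref{criterion},
$d(v)\ge s$.

\smallskip
{\bf Upper bound}: We may assume $s_1(v)<1$. Take $s_1(v)<t<s<1$ and
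$\eta\le(s-t)/2$. By Lemma \ref{local}, for large $n$ the set of $x\in J$ with
$\|f_n(x)-y_n\|<f_n(x)^{-\tau}$ is covered by $O(Q_n^{1+\eta})$ intervals of length
$O(Q_n^\eta\rho_n)$. Since $\rho_n<1/Q_n$,
\[
\sum_nQ_n^{1+2\eta}\rho_n^s\le\sum_nQ_n\rho_n^t<\infty.
\]
Therefore $\dim_H(J\cap E(f,y,\tau))\le s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Condition \eqref{fast} implies $Q_n\to\infty$. If $s>1/(1+\tau\ell(v))$, then
$Q_n\rho_n^s\le Q_n^{-\kappa}$ for some $\kappa>0$ and all large $n$. By
\eqref{fast} again, $s_1(v)\le1/(1+\tau\ell(v))$, and Theorem \ref{main} applies.
\end{proof}

\section{Extremal families}

We give two constructions, one for each term of the minimum in Lemma \ref{cover}.
Let $Q\ge2$ and $1\le N\le Q$ be integers. A \emph{system} is a list of $C^\infty$
functions $g_1,\dots,g_N$ on $(1,2)$ with
\[
Q\le g_n'\le4Q,\qquad Q\le g_n\le8Q.
\]
For $0<\psi\le1$, let $A(\psi)$ be the set of $x\in(1,2)$ such that
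$\|g_n(x)\|\le\psi$ for some $n$. Fix a $C^\infty$ function $\chi$, equal to $0$
on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $0\le\chi'\le2$. The implied
constants in the next two lemmas are absolute.

In the first construction, the drift between the functions is cancelled modulo
one by increments slightly smaller than $1$.

\begin{lem}\label{first}
There is a system with $g_{n+1}'-g_n'\ge1$ for which $A(\psi)$ is covered by
$O(Q)$ intervals of length $O(\psi/Q+NQ^{-2}\log Q)$.
\end{lem}
\begin{proof}
For $t\ge0$, set
\[
G_n(t)=\sum_{\substack{j\ge0\\ \{j\sqrt2\}<n/N}}\chi(t-j),\qquad
F_n(t)=t+\frac{nt}Q+\Big(1-\frac NQ\Big)G_n(t).
\]
Then $F_n(0)=0$, $1\le F_n'\le4$ and $F_{n+1}'-F_n'\ge1/Q$. So the functions
$g_n(x)=F_n(Qx)$ form a system with $g_{n+1}'-g_n'\ge1$.

The first $L$ terms of $(\{j\sqrt2\})_{j\ge0}$ have discrepancy $O(L^{-1}\log2L)$
\cite[Chapter 2, Theorem 3.4]{KN}. Hence $G_n(t)=nt/N+O(\log Q)$ for $t\le2Q$, and
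\[
F_n(t)=t+G_n(t)+\frac NQ\Big(\frac{nt}N-G_n(t)\Big)
=t+G_n(t)+O\Big(\frac{N\log Q}Q\Big).
\]
On $[j,j+1]$, the function $t+G_n(t)$ is congruent modulo one either to $t$ or to
$t+\chi(t-j)$. These two functions do not depend on $n$, and their derivatives lie
in $[1,3]$. Thus the points $t\in[j,j+1]$ with $\min_n\|F_n(t)\|\le\psi$ lie in
$O(1)$ intervals of length $O(\psi+NQ^{-1}\log Q)$. It remains to let $j$ range
over $Q\le j<2Q$ and to rescale.
\end{proof}

In the second construction, the values $g_1(x),\dots,g_N(x)$ form, apart from one
term, two arithmetic progressions whose differences are rationals with small
denominators.

\begin{lem}\label{second}
There is a system satisfying \eqref{sep} with $c=1/100$ for which $A(\psi)$ is
covered by $O(Q\sqrt N)$ intervals of length $2\psi/Q$. If $N^2\le Q$, it can be
chosen to satisfy \eqref{koksma} with $c=1/100$.
\end{lem}
\begin{proof}
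Put $M=100N$. For $j\ge0$, let $\alpha_j$ be a rational number in
$[2j/M,(2j+1)/M]$ with least denominator $\nu_j$. Then $\alpha_0=0$, the sequence
$(\nu_j)$ has period $M/2$, and
\[
1/M\le\beta_j:=\alpha_{j+1}-\alpha_j\le3/M.
\]
We need the estimate
\begin{equation}\label{farey}
\sum_{0\le j<M/2}\nu_j\ll M^{3/2},
\end{equation}
which goes back to Kruyswijk and Meijer \cite{KM}. Here is a proof. Let $L\ge1$ be
an integer. If $\nu_j>L$, then the $j$-th interval lies in a gap of the Farey
sequence of order $L$. The denominators $e\le e'$ of the endpoints satisfy
$e+e'>L$, so the length $1/(ee')$ of the gap lies between $1/M$ and $2/(eL)$.
Thus $e\le2M/L$. Each $e$ accounts for at most $2e$ gaps in $[0,1]$, so these gaps
have total length at most $8M/L^2$. Hence $\nu_j>L$ for at most
$\min\{M,8M^2/L^2\}$ indices $j<M/2$. Summing over $L$ gives \eqref{farey}.

For $1\le i\le N$, the function $\chi_{j,i}(t)=\chi(N(t-j)-i+1)$ rises from $0$ to
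$1$ on $W_{j,i}=[j+(i-1)/N,\,j+i/N]$, with derivative at most $2N$. Define
\[
F_n(t)=\frac t{10}+\sum_{j\ge0}\beta_j
\Big(\chi_{j,n}(t)+2\sum_{i<n}\chi_{j,i}(t)\Big),\qquad g_n(x)=F_n(10Qx).
\]
Then $F_n(0)=0$ and $0.1\le F_n'\le0.22$, so the $g_n$ form a system.

For $m\ne n$, the function $F_m-F_n$ is monotone and varies by
$2|m-n|\beta_j\ge2/M$ on $[j,j+1]$. If $g_n(w)-g_n(z)\ge1$, then $[10Qz,10Qw]$ has
length at least $4$, so it contains at least $5Q(w-z)$ intervals $[j,j+1]$. Hence
$g_m-g_n$ varies by at least $10Q(w-z)/M\ge(w-z)/10$ on $[z,w]$. This proves
\eqref{sep}.

Next we count the points $t\in[j,j+1]$ at which some $F_n$ is an integer. Put
$\Phi_j(t)=t/10+2\beta_j\sum_{i=1}^N\chi_{j,i}(t)$, so that
$0.1\le\Phi_j'\le0.22$. For $t\in W_{j,i}$, we have
\[
F_n(t)=
\begin{cases}
t/10+(2n-1)\alpha_{j+1}&\text{if }n<i,\\
\Phi_j(t)+(2n-1)\alpha_j&\text{if }n>i,\\
t/10+(2n-1)\alpha_{j+1}+O(1/N)&\text{if }n=i.
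\end{cases}
\]
Suppose that $F_n(t)\in\Z$. In the first case $\nu_{j+1}t/10\in\Z$, and in the
second $\nu_j\Phi_j(t)\in\Z$. These conditions involve neither $n$ nor $i$, and
they leave $O(\nu_j+\nu_{j+1})$ values of $t$. In the third case, $t/10$ is within
$O(1/N)$ of $\nu_{j+1}^{-1}\Z$. This leaves $O(\nu_{j+1})$ values of $i$, and
$F_i$ is an integer at most once on $W_{j,i}$.

By \eqref{farey}, there are therefore $O((1+Q/M)M^{3/2})=O(Q\sqrt N)$ points in
$[0,30Q]$ at which some $F_n$ is an integer. If $x\in A(\psi)$, then $10Qx$ is
within $10\psi$ of one of them. This gives the required cover.

Finally, let $N^2\le Q$. The points where $F_n$ is an integer cut $[0,\infty)$
into intervals $U$ with $4\le|U|\le10$. Choose an interval $[j(U),j(U)+1]$ with
integer endpoints in each $U$, and set
\[
\widetilde F_n(t)=F_n(t)+\frac n{1000N^2}
\Big(t-\sum_U|U|\,\chi_{j(U),n}(t)\Big).
\]
The coefficient of $\chi_{j,n}$ has decreased by at most $1/M\le\beta_j$. Hence,
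for all $j$ and $i$, the coefficient of $\chi_{j,i}$ in $\widetilde F_n$ is
non-negative and non-decreasing in $n$. It follows that
\[
0.1\le\widetilde F_n'\le0.23,\qquad
\widetilde F_{n+1}'-\widetilde F_n'\ge\frac1{1000N^2}.
\]
The increasing functions $\widetilde F_n$ and $F_n$ agree at the endpoints of
every $U$, so they take integer values at the same points. The functions
$\widetilde F_n(10Qx)$ thus form a system with the same cover, and they satisfy
\eqref{koksma} with $c=1/100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
If $\ell(v)=u(v)=1$, then $\rho_n=Q_n^{-1-\tau+o(1)}$. By the definition of the
convergence exponent,
\begin{equation}\label{values}
s_1(v)=D_+(\sigma,\tau),\qquad
s_2(v)=\min\Big\{\frac{1+\sigma/2}{1+\tau},\frac1{2-\sigma}\Big\}.
\end{equation}
Since $D_-=\max\{1/(1+\tau),s_2(v)\}$, Theorem \ref{main} gives
$D_-\le d(v)\le D_+$.

For the converse, let $I=(1,2)$ and $y=0$. For each $Q=20^k$, $k\ge1$, take a
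system with $N=\lfloor Q^\sigma\rfloor$. We use Lemma \ref{first} if
$\tau\le1-\sigma^2/2$, and Lemma \ref{second} otherwise. List all these functions
as one family $f$. Derivatives from different systems differ by at least $1$. So
$f$ is separated, and it satisfies \eqref{koksma} in the cases stated in the
theorem. The bounds defining a system give \eqref{reg}, $\ell(v)=u(v)=1$ and
$\sigma(v)=\sigma$ for every $v$.

Each point of $E(f,0,\tau)$ belongs to $A(Q^{-\tau})$ for infinitely many of the
systems. Summing the $s$-th powers of the lengths in the covers, we find that
$\dim_HE(f,0,\tau)$ is at most
\[
\max\Big\{\frac1{1+\tau},\frac1{2-\sigma}\Big\}
\qquad\text{or}\qquad\frac{1+\sigma/2}{1+\tau},
\]
respectively. In both cases this number is $D_-$. Hence $d(v)=D_-$ for all $v$.

Given $\theta\in[D_-,D_+]$, put $\sigma'=\theta(1+\tau)-1\in[0,\sigma]$. For each
$Q=20^k$, add to $f$ the functions $ax$ with $a\in\Z$ and
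$8Q\le a\le8Q+Q^{\sigma'}$. This preserves separation, \eqref{reg}, the values of
$\ell$, $u$ and $\sigma$, and \eqref{koksma} when it holds. The new set
$E(f,0,\tau)$ is the union of the old one and of the set defined by the added
functions. By the theorem of Borosh and Fraenkel, the latter has localized
dimension $D_+(\sigma',\tau)=\theta$. So the enlarged family has $d(v)=\theta$.
\end{proof}

\section{Linear functions and powers}

The families $a_nx$ and $x^{q_n}$ satisfy \eqref{reg} near any $v>1$, and
$\ell(v)=u(v)=1$. Write $\sigma=\sigma(v)$. As in \eqref{values}, Theorem
\ref{main} gives $d(v)\le D_+(\sigma,\tau)$, so only lower bounds remain.

Let $0<s<D_+(\sigma,\tau)$, and keep the notation of Section \ref{sec-tools}. By
the definition of $\sigma$, there are blocks with $Q$ arbitrarily large,
$N\ge Q^\sigma/\Lambda$ and $\rho=Q^{-1-\tau}/\Lambda$. We use these blocks and
assume $\delta\le r\le r_0$. If $\eta$ is small enough, then
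\begin{equation}\label{room}
\min\{NQ,\,Q^{1+\sigma},\,1/r\}\cdot r^s
\ge\min\{\Lambda^{-3}Q^{1+\sigma-s(1+\tau)},\,r_0^{s-1}\}\ge\Lambda^8.
\end{equation}
Let $S(r)$ be the number of ordered pairs of marked points at distance at most
$r$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
H(r)\ge\Lambda^{-4}N^2Q^2/S(r).
\end{equation}
Note that any point is within $r$ of at most one element of a given $X_n$.

For linear functions, we bound $S(r)$ by a mean value theorem of Heath-Brown. The
following statement combines parts (i)--(iii) of \cite[Theorem 4]{HB}.

\begin{lem}\label{HB}
Let $T\ge20$, let $\mathcal M$ be a set of $N$ integers in $(0,T]$, and let $L$ be
a positive integer. For every $\gamma>0$, the number of quadruples $(m,m',p,p')$
in $\mathcal M^2\times\{1,\dots,L\}^2$ with $|\log(mp'/m'p)|\le2\pi/T$ is
\[
\ll_\gamma L^2N^2T^{-1}+(LT)^\gamma\big(LN+LN^{7/4}T^{-1/4}\big).
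\]
Under the Lindel\"of hypothesis, the term $LN^{7/4}T^{-1/4}$ can be omitted.
\end{lem}

\begin{proof}[Proof of Theorem \ref{linear}]
For given $m,n$ in the block, consider the pairs $(x,x')\in X_m\times X_n$ with
$|x-x'|\le r$. The leftmost pairs, one for each $(m,n)$, contribute at most
$N^2\ll NQ$ to $S(r)$. Every other pair differs from the leftmost one by
$(p/a_m,p'/a_n)$, where $p,p'$ are integers, $1\le p\le2Q$ and
$|p/a_m-p'/a_n|\le2r$. The integer $p'$ is determined by $m,n,p$.

Restrict $p$ to $K\le p<2K$, where $K\le2Q$ is a power of $2$, and put
$T=K/(8Qr)$. We have $|a_mp'/(a_np)-1|\le4Qr/K\le1/2$. Hence
\[
1\le p'\le6K,\qquad|\log(a_mp'/a_np)|\le1/T.
\]
If $T<4Q/c$, then $K\ll Q^2r$. The trivial bound $N^2K$ shows that all such $K$
together contribute $O(N^2Q^2r)$.

If $T\ge4Q/c$, the integers $\tilde a_n=\lceil a_nT/(4Q)\rceil$ are distinct and
lie in $(0,T]$. The rounding increases each logarithm by at most $4/T$, so
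$|\log(\tilde a_mp'/\tilde a_np)|\le5/T$. Apply Lemma \ref{HB} with $L=6K$. Since
$r\ge\delta$, the number $LT$ is bounded by a fixed power of $Q$, and we may take
$(LT)^\gamma\le\Lambda$. The contribution of this $K$ is then
\[
\ll KN^2Qr+\Lambda\big(KN+K^{3/4}N^{7/4}(Qr)^{1/4}\big).
\]
Summing over $K$ gives $S(r)\ll\Lambda(NQ+N^2Q^2r+QN^{7/4}r^{1/4})$. By
\eqref{CS},
\[
H(r)\gg\Lambda^{-5}\min\{NQ,\ 1/r,\ QN^{1/4}r^{-1/4}\}.
\]
The first two terms are dealt with by \eqref{room}, and the third is absent under
the Lindel\"of hypothesis. If $s\le1/4$, then $QN^{1/4}r^{s-1/4}\ge Q$. If
$s>1/4$, then $r\ge\delta$ gives
\[
QN^{1/4}r^{s-1/4}\ge\Lambda^{-3}Q^{(5+\sigma+\tau)/4-s(1+\tau)}.
\]
So this quantity exceeds $\Lambda^8$ when $s<(5+\sigma+\tau)/(4+4\tau)$ and $\eta$
is small. Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Discarding finitely many terms, we may assume $q_n>1$. Take $f_n(x)=x^{q_n}$ on a
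small neighbourhood of $v$. Then $\sigma=h/\log v$. As in \cite{BLR}, if
$0<\tau'<\log b/\log v<\tau''$, then near $v$ we have
\[
E(f,y,\tau'')\subset E(q,b,y)\subset E(f,y,\tau').
\]
It is thus enough to prove $d(v)=D_+(\sigma,\tau)$ for all $\tau>0$. For $h=0$
this is Corollary \ref{exact}. Consider the other case, in which $\sigma\le1/3$.

Fix $m>n$ in the block, and put $\omega=q_m-q_n$ and $\psi=Q\Lambda r$. We have
$v^\omega\le Q_m/Q_n<2$ and $\omega\ge v^{-q_n}$, so $1/Q\le\omega\ll1$. As $x$
runs through $J$, the variable $z=x^{q_n}$ runs through an interval $Z$ of length
at most $Q\Lambda$. The function $\phi(z)=z^{q_m/q_n}-z$ satisfies
\[
\phi'(z)=\Big(1+\frac\omega{q_n}\Big)x^\omega-1\asymp\omega,\qquad
\phi''(z)\asymp\frac\omega{f_n'(x)}.
\]
The contribution of $(m,n)$ to $S(r)$ is at most
\[
S_{m,n}:=\#\{z\in Z\cap(y_n+\Z):\|\phi(z)+y_n-y_m\|\le\psi\}.
\]
If $\omega\le Q^{-1/3}$, the estimate for $\phi'$ gives
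\[
S_{m,n}\ll(1+Q\Lambda\omega)(1+\psi/\omega)\ll\Lambda(Q\psi+Q^{2/3}).
\]

If $\omega>Q^{-1/3}$, we use van der Corput's inequality \cite[Theorem 2.2]{GK}.
It states that if $0<\lambda\le F''\le\alpha\lambda$ on an interval of length
$L\ge1$, then the sum of $e^{2\pi iF(p)}$ over its integers $p$ is
$O(\alpha L\lambda^{1/2}+\lambda^{-1/2})$. By \eqref{der}, it applies to
$F(p)=k\phi(p+y_n)$ with $\lambda\asymp k\omega/(Q\Lambda)$ and
$\alpha\ll\Lambda^2$. For $k\ge1$ we obtain
\[
\Sigma_k:=\Big|\sum_{z\in Z\cap(y_n+\Z)}e^{2\pi ik\phi(z)}\Big|
\ll\Lambda^3\big(k^{1/2}Q^{1/2}+k^{-1/2}Q^{2/3}\big).
\]
The Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} now yields
\[
S_{m,n}\ll Q\Lambda(\psi+Q^{-1/3})+\sum_{1\le k\le Q^{1/3}}\frac{\Sigma_k}k
\ll\Lambda Q\psi+\Lambda^3Q^{2/3}.
\]
Adding the pairs with $m=n$, we find
$S(r)\ll\Lambda^3(NQ+N^2Q^2r+N^2Q^{2/3})$. By \eqref{CS},
\[
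H(r)\gg\Lambda^{-7}\min\{NQ,\ 1/r,\ Q^{4/3}\}.
\]
Since $\sigma\le1/3$, \eqref{room} gives $H(r)r^s\gg\Lambda$. Lemma
\ref{criterion} shows that $d(v)\ge s$, and the theorem follows.
\end{proof}

\end{document}
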